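\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb, geometry}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\re{\operatorname{Re}}
\def\dist{\operatorname{dist}}

\begin{document}

\title[Short proofs of Kusakabe's theorems]{Short proofs of Kusakabe's theorems on dense curves in spaces of holomorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kusakabe proved that the space of holomorphic maps from a bounded convex domain to a connected complex manifold contains a dense holomorphic disc, and that dense entire curves in mapping spaces characterize Oka manifolds.
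We give simpler proofs of both theorems.
The dense disc comes from a single extension of a map defined on a comb-shaped variety, with no Mergelyan theorem for manifold-valued maps and no category argument.
The convex approximation property is deduced from dense entire curves without $\bar\partial$-estimates: the splitting needed for gluing is obtained by restricting a measure to a subset.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For reduced, second countable complex spaces $X$ and $Y$, let $\cO(X,Y)$ be the set of holomorphic maps $X\to Y$ with the compact-open topology.
This note concerns the question whether one holomorphic family, depending on one complex parameter, can approximate every element of $\cO(X,Y)$.
We use the terminology of Kusakabe \cite{Kus1}.

\begin{defn}
Let $Z$ be a complex space and $\cS\subset\cO(X,Y)$.
A map $f:Z\to\cS$ is {\it holomorphic} if $f(z)(x)$ depends holomorphically on $(z,x)\in Z\times X$.
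If $f(Z)$ is dense in $\cS$ for some such $f$, then $\cS$ is {\it $Z$-dominated}.
\end{defn}

When $X$ is a point, the question is about dense curves in $Y$.
Every irreducible $Y$ is dominated by the unit disc $\D$, by a theorem of Winkelmann \cite{Win}.
Forstneri\v{c} and Winkelmann \cite{ForWin} showed that dense discs approximate all discs in a connected manifold.
The paper \cite{Kus1} has two main theorems, and we prove both in full.
The first one carries Winkelmann's theorem over to mapping spaces.

\begin{thm}[Kusakabe]\label{thm:ddom}
The space $\cO(\Omega,Y)$ is $\D$-dominated whenever $\Omega$ is a bounded convex domain in $\C^n$ and $Y$ is a connected complex manifold.
\end{thm}

The original proof deforms a given disc so that it meets one more open set, and concludes by Baire's theorem.
The deformation needs a Mergelyan theorem for manifold-valued maps on the union of a compact set in $\C^{n+1}$ and an arc, as well as a lemma on conformal maps from \cite{ForWin}.
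Chatterjee and Gorai \cite{ChaGor} follow the same scheme for spirallike domains.

In Section \ref{sec:ddom} we instead place a whole dense sequence of maps on the teeth of a comb-shaped variety and extend once, by Siu's theorem \cite{Siu}.
This shows directly that a domain in $\C^3$ dominates $\cO(\Omega,Y)$.
The use of the dilations $x\mapsto rx$ is taken from \cite{Kus1}, and the final passage to a disc from \cite{Win}.

The second theorem concerns entire curves (see Definition \ref{defn:oka} for Oka manifolds).

\begin{thm}[Kusakabe]\label{thm:cdom}
Each of the following conditions on a connected complex manifold $Y$ implies the other two:
\begin{enumerate}
\item $Y$ is an Oka manifold.
\item All path components of $\cO(X,Y)$ are $\C$-dominated, for all Stein spaces $X$.
\item $\cO(\Omega,Y)$ is $\C$-dominated for all $n$ and all bounded convex domains $\Omega\subset\C^n$.
\end{enumerate}
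\end{thm}

The substance of this theorem is $(3)\Rightarrow(1)$.
The implication $(1)\Rightarrow(2)$ is an immediate application of Forstneri\v{c}'s Oka principle, which we quote for that step alone, exactly as \cite{Kus1} does.
For $(3)\Rightarrow(1)$, Kusakabe invokes the theory of gluing sprays \cite[Chapter 5]{For}: approximation by smooth strongly pseudoconvex Cartan pairs, transition maps between sprays, and a nonlinear splitting theorem which rests on sup-norm estimates for $\bar\partial$.
Gluing based on $\bar\partial$-estimates also underlies the later characterizations of Oka manifolds by Kusakabe \cite{Kus2} and by An, Du, Guo, Wang and Xie \cite{ADGWX}.

In Section \ref{sec:cdom} we keep Kusakabe's outline, which is to cut by half-spaces, join the given map to a chart by an entire curve, and substitute a polynomial for the parameter of the curve.
We replace the gluing theory by one observation.
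If $A$, $B$ and $A\cup B$ are compact and convex, then every exponential $e^{\langle\xi,z\rangle}$ has the same sup-norm on $A\cap B$ as on one of $A$ and $B$.
Hence a superposition of exponentials on $A\cap B$ can be split by sorting its terms, with no loss of norm or domain.
The resulting proof of $(3)\Rightarrow(1)$ needs only the Cauchy--Leray formula, the contraction principle and Runge's theorem in one variable.

The representation of holomorphic functions on convex sets by exponentials is classical (cf.\ \cite{Mar}), and the sorting imitates the splitting of Laurent series in the Wiener algebra.
Passing from a linear splitting to a nonlinear one by a contraction is also standard; a version close to ours is in \cite[\S2.2]{ADGWX}, where it is credited to OpenAI.
We have not found the comb argument, or this use of exponentials for gluing, in the literature.

\begin{rem}\label{rem:intro}
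(1) The space $\cO(X,Y)$ is second countable and completely metrizable, and holomorphic maps into it are continuous.
\\
(2) We give the manifold $Y$ a complete distance $d$ inducing its topology.
Vectors carry the maximum norm, and $\langle\xi,z\rangle=\sum_j\xi_jz_j$ for $\xi,z\in\C^n$.
\end{rem}

\section{Dense discs from a comb: Proof of Theorem \ref{thm:ddom}}\label{sec:ddom}

We begin with two known facts and recall their short proofs.

\begin{lem}\label{lem:ext}
Let $V$ be a closed complex subvariety of a Stein manifold $X$.
Every holomorphic map $f$ from $V$ to a complex manifold $Y$ extends holomorphically to an open neighborhood of $V$.
\end{lem}

\begin{proof}
By Siu's theorem \cite{Siu}, a closed Stein subvariety of a complex manifold has an open Stein neighborhood.
Let $S\subset X\times Y$ be such a neighborhood of the graph of $f$.
Like any Stein manifold, $S$ embeds as a closed submanifold of some $\C^q$, and there is a holomorphic retraction $\pi:O\to S$ of an open set $O\subset\C^q$ onto it \cite[Theorems 2.4.1 and 3.3.3]{For}.
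By Cartan's extension theorem, the map $V\ni x\mapsto(x,f(x))\in S\subset\C^q$ extends to a holomorphic map $g:X\to\C^q$.
The $Y$-component of $\pi\circ g$ extends $f$ to $g^{-1}(O)$.
\end{proof}

\begin{lem}[cf.\ \cite{Win}]\label{lem:domain}
Every domain $W\subset\C^q$ is $\D$-dominated.
\end{lem}

\begin{proof}
Take a continuous path $\gamma:\R\to W$ with $\gamma(\N)$ dense in $W$.
Carleman's theorem \cite{Car} says that a continuous function on $\R$ can be approximated by an entire function within any positive continuous error.
So there is an entire map $\tau:\C\to\C^q$ with $\tau(\R)\subset W$ and $\tau(j)-\gamma(j)\to0$ as $j\to\infty$.
Then $\tau(\R)$ is dense in $W$.
The open set $\tau^{-1}(W)$ contains a strip $\{x+iy:|y|<\theta(x)\}$ with $\theta:\R\to(0,1]$ continuous, and this strip is biholomorphic to $\D$ by the Riemann mapping theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ddom}]
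Translate so that $0\in\Omega$, and let $\{u_j\}_{j\in\N}$ be dense in $\cO(\Omega,Y)$.

Say that a holomorphic disc $c:\D\to Y$ leads from $c(-1/2)$ to $c(1/2)$.
Affine discs in a chart lead from any point to all nearby points and back.
As $Y$ is connected, a finite chain of discs leads from $u_j(0)$ to $u_{j+1}(0)$.
List these chains one after another, inserting the constant disc $u_j(0)$ before the $j$-th chain, and call the resulting sequence $\{c_k\}_{k\in\N}$.
Put $v_k=u_j$ if $c_k$ is the $j$-th inserted disc, and let $v_k\in\cO(\Omega,Y)$ be the constant $c_k(0)$ otherwise.
Then $\{v_k\}_{k\in\N}$ is dense in $\cO(\Omega,Y)$, and
\begin{equation}\label{eq:match}
c_k(1/2)=c_{k+1}(-1/2),\qquad c_k(0)=v_k(0).
\end{equation}

Define $p_k:\D\to\C\times\D$ by $p_k(\zeta)=(k+\zeta,(-1)^k\zeta)$.
The discs $p_k(\D)$ form a zigzag: their only intersections are the points $p_k(1/2)=p_{k+1}(-1/2)$.
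Attach a copy of $\Omega$ at the center of each disc, to obtain the comb
\[
V=\bigcup_{k\in\N}\bigl(p_k(\D)\times\{0\}\bigr)\cup\bigl(\{p_k(0)\}\times\Omega\bigr).
\]
The union is locally finite, so $V$ is a closed subvariety of the convex domain $\C\times\D\times\Omega$.
By \eqref{eq:match}, the formulas
\[
f(p_k(\zeta),0)=c_k(\zeta),\qquad f(p_k(0),x)=v_k(x)
\]
define a map $f:V\to Y$.
It is holomorphic.
Indeed, near a singular point, $V$ consists of two affine subspaces meeting only at that point.
If $f_1(s)$ and $f_2(t)$ are the restrictions of $f$ to them, written in linear coordinates centered there and in a chart of $Y$, then $f_1(s)+f_2(t)-f_1(0)$ is a local holomorphic extension of $f$.
By Lemma \ref{lem:ext}, $f$ extends to a holomorphic map $F:N\to Y$ on an open set $N\subset\C^{2+n}$ containing $V$.

Since $\overline\Omega$ is compact, the set
\[
\{(p,r)\in\C^2\times\C:\{p\}\times r\overline\Omega\subset N\}
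\]
is open.
Since $r\overline\Omega\subset\Omega$ for $0\leq r<1$, it contains all the sets $p_k(\D)\times\{0\}$ and $\{p_k(0)\}\times[0,1)$.
Their union is connected, so it lies in one component $W$.
The map
\[
\Phi:W\to\cO(\Omega,Y),\qquad\Phi(p,r)(x)=F(p,rx),
\]
is holomorphic.
Its image is dense, because $\Phi(p_k(0),r)=v_k(r\,\cdot)\to v_k$ as $r\nearrow1$.
Now compose $\Phi$ with a dense disc $\D\to W$ from Lemma \ref{lem:domain}.
\end{proof}

\section{Dense entire curves and exponentials: Proof of Theorem \ref{thm:cdom}}\label{sec:cdom}

We use the standard definition of Oka manifolds by the convex approximation property.

\begin{defn}\label{defn:oka}
A complex manifold $Y$ is {\it Oka} if, for all $n$ and all compact convex sets $K\subset\C^n$, every map to $Y$ which is holomorphic near $K$ is a uniform limit on $K$ of holomorphic maps $\C^n\to Y$.
\end{defn}

The definition in \cite{Kus1} asks for approximation only on certain special pairs of convex sets.
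It is formally weaker and known to be equivalent \cite[Chapter 5]{For}.
With either definition, the following case of Forstneri\v{c}'s Oka principle holds.

\begin{thm}[{\cite[Theorem 5.4.4]{For}}]\label{thm:okaprinciple}
Let $S'$ be a closed complex subvariety of a Stein space $S$, and let $Y$ be Oka.
If $F:S\to Y$ is continuous and $F|_{S'}$ is holomorphic, then $F|_{S'}$ extends to a holomorphic map $S\to Y$.
\end{thm}

As in \cite{Kus1}, the implication $(3)\Rightarrow(1)$ will be obtained under a weaker hypothesis.

\begin{thm}\label{thm:two}
A connected complex manifold $Y$ is Oka provided that, for every bounded convex domain $G$ in a complex Euclidean space, any two nonempty open subsets of $\cO(G,Y)$ are met by a common entire curve $\C\to\cO(G,Y)$.
\end{thm}

All the gluing in its proof is done by the next lemma.

\begin{lem}\label{lem:glue}
Let $A,B\subset\C^n$ be compact convex sets such that $A\cup B$ is convex and $C=A\cap B$ is nonempty.
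Let $U\supset C$ be open and $m\geq1$.
There is $\delta>0$ with the following property.
For every holomorphic map $E:U\times\D^m\to\C^m$ with $|E|\leq\delta$, there are continuous maps $a:A\to\D^m$ and $b:B\to\D^m$, holomorphic in the interiors, such that
\[
a(z)+E(z,a(z))=b(z),\qquad z\in C.
\]
\end{lem}

To prove it, translate so that $0\in C$.
For a compact convex set $L$, let $h_L(\xi)=\max_{z\in L}\re\langle\xi,z\rangle$ be its support function.
Since $h_C$ is nonnegative and subadditive, the complex Borel measures $\mu$ on $\C^n$ with
\[
\|\mu\|=\int e^{h_C}\,d|\mu|<\infty
\]
form a commutative Banach algebra $\cM$ under convolution, with a unit of norm $1$.
For each $z\in C$, the Laplace transform
\[
\widehat\mu(z)=\int e^{\langle\xi,z\rangle}\,d\mu(\xi)
\]
is a unital homomorphism $\cM\to\C$ with $|\widehat\mu(z)|\leq\|\mu\|$.
Let $\mu_A$ and $\mu_B$ be the restrictions of $\mu$ to $\{h_A\leq h_B\}$ and $\{h_A>h_B\}$, respectively.
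They depend linearly on $\mu$, have norm at most $\|\mu\|$, and add up to $\mu$.

\begin{prop}\label{prop:laplace}
With this notation, the following hold.
\begin{enumerate}
\item For $\mu\in\cM$, the integral $\widehat{\mu_A}$ converges on all of $A$ to a continuous function which is bounded by $\|\mu\|$ and holomorphic in the interior.
The same is true of $\widehat{\mu_B}$ on $B$.
\item There is $M>0$ such that every bounded holomorphic function $f$ on $U$ agrees on $C$ with $\widehat\mu$ for some $\mu\in\cM$ with $\|\mu\|\leq M\sup_U|f|$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Given $\xi$, join a maximum point of $\re\langle\xi,\cdot\rangle$ on $A$ to a maximum point on $B$ by a segment.
The segment lies in $A\cup B$ and is connected, so it meets $C$.
Hence $h_C\geq\min(h_A,h_B)$.
Therefore $|e^{\langle\xi,z\rangle}|\leq e^{h_C(\xi)}$ whenever $z\in A$ and $h_A(\xi)\leq h_B(\xi)$.
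So the integral $\widehat{\mu_A}$ converges uniformly on $A$ and is bounded by $\|\mu\|$, which gives the assertion.
The case of $B$ is the same.

(2) Choose a smoothly bounded convex domain $D$ with $C\subset D\Subset U$.
Let $\rho$ be a defining function of $D$ and $\nu=(\partial\rho/\partial\zeta_1,\ldots,\partial\rho/\partial\zeta_n)$.
The Cauchy--Leray formula \cite[Chapter IV, \S3]{Ran} states that
\[
f(z)=\int_{\partial D}\frac{f(\zeta)\,d\sigma(\zeta)}{\langle\nu(\zeta),\zeta-z\rangle^n},\qquad z\in D,
\]
where $\sigma$ is the finite complex measure $(2\pi i)^{-n}\partial\rho\wedge(\bar\partial\partial\rho)^{n-1}$ on $\partial D$.
By convexity and compactness, there is $c>0$ with $\re\langle\nu(\zeta),\zeta-z\rangle\geq c$ for all $\zeta\in\partial D$ and $z\in C$.
Insert the identity
\[
\frac1{u^n}=\int_0^\infty\frac{s^{n-1}}{(n-1)!}\,e^{-su}\,ds,\qquad\re u>0.
\]
We find that $f=\widehat\mu$ on $C$, where $\mu$ is the image of the measure
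\[
f(\zeta)\,\frac{s^{n-1}}{(n-1)!}\,e^{-s\langle\nu(\zeta),\zeta\rangle}\,ds\,d\sigma(\zeta)
\]
under $(s,\zeta)\mapsto s\nu(\zeta)$.
Since $h_C(s\nu(\zeta))-s\re\langle\nu(\zeta),\zeta\rangle\leq-cs$, we have $\|\mu\|\leq c^{-n}|\sigma|(\partial D)\sup_U|f|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:glue}]
Put $\delta=(m2^{m+2}M)^{-1}$ and expand $E(z,w)=\sum_\alpha E_\alpha(z)w^\alpha$.
Cauchy's estimates give $|E_\alpha|\leq\delta$ on $U$.
By Proposition \ref{prop:laplace}\,(2), $E_\alpha=\widehat{e_\alpha}$ on $C$ for some $e_\alpha\in\cM^m$ with $\|e_\alpha\|\leq M\delta$.
On the ball $\{\mu\in\cM^m:\|\mu\|\leq1/2\}$, define
\[
T\mu=-\sum_\alpha e_\alpha\,(\mu_A)^\alpha,
\]
where products are taken in $\cM$.
For $\mu$ and $\lambda$ in this ball,
\begin{align*}
\|T\mu\|&\leq M\delta\sum_\alpha2^{-|\alpha|}=2^mM\delta\leq\frac12,\\
\|T\mu-T\lambda\|&\leq M\delta\sum_\alpha|\alpha|2^{1-|\alpha|}\|\mu-\lambda\|=m2^{m+1}M\delta\|\mu-\lambda\|=\frac12\|\mu-\lambda\|.
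\end{align*}
So $T$ has a fixed point $\mu$.
By Proposition \ref{prop:laplace}\,(1), the maps $a=\widehat{\mu_A}$ on $A$ and $b=-\widehat{\mu_B}$ on $B$ have the required regularity and are bounded by $1/2$.
Taking Laplace transforms in $\mu=T\mu$ gives $a(z)-b(z)=-E(z,a(z))$ on $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We may assume that $m=\dim Y\geq1$.
It is enough to prove the following for nonempty compact convex sets $K\subset Q$ in $\C^n$:
\begin{itemize}
\item[$(*)$] if $g$ is a holomorphic map to $Y$ near $K$ and $\varepsilon>0$, then there is a holomorphic map $\widetilde g$ to $Y$ near $Q$ with $d(\widetilde g,g)<\varepsilon$ on $K$.
\end{itemize}
Indeed, applying $(*)$ with summable errors along an exhaustion of $\C^n$ by balls gives an entire approximation in the limit.
By compactness of $Q$, there are closed real half-spaces $H_1,\ldots,H_k$ containing $K$ such that $g$ is holomorphic near $Q\cap H_1\cap\cdots\cap H_k$.
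We can remove them one at a time.
So it suffices to prove $(*)$ when, in suitable complex affine coordinates,
\[
K=Q\cap\{\re z_1\leq0\}\neq Q.
\]

Let $\Omega\supset K$ be a bounded convex domain on which $g$ is holomorphic.
Let $Q_\eta$ be the closed $\eta$-neighborhood of $Q$, and set
\[
A=Q_\eta\cap\{\re z_1\leq3\eta\},\qquad B=Q_\eta\cap\{\re z_1\geq2\eta\}.
\]
Fix $\eta>0$ so small that $A\subset\Omega$ and $A\cap B\neq\emptyset$.
Choose an open set $U$ with $A\cap B\subset U\Subset\Omega\cap\{\re z_1>\eta\}$, and take $\delta$ from Lemma \ref{lem:glue}.
Let $\chi$ be a biholomorphic map from $(2\D)^m$ onto an open set $Y'\subset Y$, and put $G=\Omega\times(2\D)^m$.
Consider the open subsets
\begin{align*}
\cU&=\{u:d(u(z,w),g(z))<\varepsilon\text{ on }K\times\overline\D{}^m\},\\
\cV&=\{u:u(z,w)\in Y'\text{ and }|\chi^{-1}(u(z,w))-w|<\delta\text{ on }\overline U\times\overline\D{}^m\}
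\end{align*}
of $\cO(G,Y)$.
They contain $(z,w)\mapsto g(z)$ and $(z,w)\mapsto\chi(w)$, respectively.
By hypothesis, there is an entire curve $f:\C\to\cO(G,Y)$ for which the open sets $f^{-1}(\cU),f^{-1}(\cV)\subset\C$ are nonempty.

The projections of $K$ and $U$ to the $z_1$-plane lie in two disjoint closed rectangles.
Runge's theorem, applied to a function constant on each rectangle, gives a polynomial $\varphi$ with $\varphi(z_1)\in f^{-1}(\cU)$ for $z\in K$ and $\varphi(z_1)\in f^{-1}(\cV)$ for $z\in U$.
Define $F\in\cO(G,Y)$ by
\[
F(z,w)=f(\varphi(z_1))(z,w).
\]
Then $d(F(z,w),g(z))<\varepsilon$ on $K\times\D^m$, while $E(z,w)=\chi^{-1}(F(z,w))-w$ is holomorphic and bounded by $\delta$ on $U\times\D^m$.
The maps $a$ and $b$ of Lemma \ref{lem:glue} satisfy $F(z,a(z))=\chi(b(z))$ on $A\cap B$, so we may define
\[
\widetilde g(z)=\begin{cases}F(z,a(z)),&z\in A,\\ \chi(b(z)),&z\in B.\end{cases}
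\]
This map is holomorphic on the interiors of $A$ and $B$, which together cover $Q$.
Since $K\subset A$ and $a$ takes values in $\D^m$, we have $d(\widetilde g,g)<\varepsilon$ on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cdom}]
$(1)\Rightarrow(2)$:
This step is Kusakabe's.
A path component $\cP\subset\cO(X,Y)$ is separable, so there is a continuous path $\gamma:\R\to\cP$ with $\gamma(\N)$ dense in $\cP$.
The map $(t,x)\mapsto\gamma(\re t)(x)$ is continuous on $\C\times X$, and its restriction to $\N\times X$ is holomorphic.
Theorem \ref{thm:okaprinciple} gives an entire curve in $\cO(X,Y)$ which agrees with $\gamma$ on $\N$.
Its image is path connected, so it lies in $\cP$ and is dense there.
\\
$(2)\Rightarrow(3)$:
The domain $\Omega$ is Stein.
Contracting it affinely to one of its points joins every element of $\cO(\Omega,Y)$ to a constant map.
Since $Y$ is connected, $\cO(\Omega,Y)$ is path connected.
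\\
$(3)\Rightarrow(1)$:
Condition (3) implies the hypothesis of Theorem \ref{thm:two}.
\end{proof}

\begin{rem}
The Oka principle is needed only because (2) allows arbitrary Stein spaces.
The implication $(1)\Rightarrow(3)$ follows from Theorem \ref{thm:ddom} and Definition \ref{defn:oka}.
By Baire's theorem in $\cO(\C\times\Omega,Y)$, it suffices to show that the entire curves meeting a given nonempty open set $\cU\subset\cO(\Omega,Y)$ are dense.
Fix $F\in\cO(\C\times\Omega,Y)$, $u\in\cU$ and $R>1$.
Take a compact set $L\subset\Omega$ so large, and $\varepsilon>0$ so small, that all maps $\varepsilon$-close to $u$ on $L$ lie in $\cU$.
Theorem \ref{thm:ddom} gives a holomorphic map $H:\D\times2R\D\times\Omega\to Y$ and points $s_0,s_1\in\D$ with
\[
d(H(s_0,t,x),F(t,x))<\varepsilon,\qquad d(H(s_1,t,x),u(x))<\varepsilon\qquad(|t|\leq R,\ x\in L).
\]
As $Y$ is Oka, we may replace $H$ by an entire map satisfying the same inequalities.
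For large $k$, the map $H(s_0+(s_1-s_0)(t/R)^k,t,x)$ is $\varepsilon$-close to $F$ for $|t|\leq R-1$ and $x\in L$, and at $t=R$ it belongs to $\cU$.
\end{rem}

\end{document}
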